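# SOP₁ = SOP₂ = SOP₃ and Shelah's dichotomies in every positive theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that SOP₁, SOP₂ and SOP₃ coincide for every positive theory. We also show that a positive theory has the tree property if and only if it has SOP₃ or 2-TP₂. It is unstable if and only if it has the independence property or a type-definable strict order property, which implies SOPₙ for all n. None of these results assumes thickness. The main tools are a modelling theorem for indiscernible trees valid in all positive theories, and a combinatorial proof of SOP₁ ⇒ SOP₂ that uses no independence relation.

## 1. Introduction

### Previously known results

Dmitrieva, Gallinaro and Kamsma [DGK, Theorem 1.1] proved that for every positive theory

$$
\begin{gathered}
\mathrm{SOP}_3\Rightarrow \mathrm{SOP}_2\Leftrightarrow \mathrm{TP}_1\Rightarrow \mathrm{SOP}_1\Rightarrow \mathrm{TP}\Rightarrow \mathrm{OP},\\
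k\text{-}\mathrm{TP}_2\Rightarrow \mathrm{TP},\qquad 2\text{-}\mathrm{TP}_2\Rightarrow \mathrm{IP}\Rightarrow \mathrm{OP}.
\end{gathered}\tag{1}
$$

A theory is *thick* if being an indiscernible sequence is type-definable. For thick theories they proved two dichotomies [DGK, Theorems 1.4 and 1.5]:

$$
\mathrm{OP}\Leftrightarrow(\mathrm{IP}\text{ or }\mathrm{SOP}_1),\qquad \mathrm{TP}\Leftrightarrow(\mathrm{SOP}_1\text{ or }\mathrm{TP}_2).
$$

These are weakened forms of Shelah's first-order theorems [S1, II.4.7 and III.7.11]. Kamsma [K] then proved modelling theorems for trees and arrays, and the equivalence of $k$-TP₂ with 2-TP₂, again for thick theories.

In full first-order logic, Mutchnik [M] proved SOP₁ ⇒ SOP₂ and Chernikov [C] proved SOP₂ ⇒ SOP₃. Questions 7.1 and 7.2 of [DGK] ask for these implications in positive logic, and suggest assuming thickness for the first.

One cannot simply apply the first-order theorems to the monster model of a positive theory. The resulting formulas must be positive, and their inconsistencies must be witnessed uniformly by a positive formula. Indeed, the monster of a stable positive theory can be an infinite linear order [DGK, Example 3.12].

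### New results

**Main Theorem.** *Let $T$ be any positive theory with the joint continuation property.*

1. *SOP₁, SOP₂, TP₁ and SOP₃ are equivalent for $T$.*
2. *$T$ has $k$-TP₂ for some $k$ if and only if it has 2-TP₂.*
3. *$T$ has TP if and only if it has SOP₃ or 2-TP₂.*
4. *$T$ has OP if and only if it has IP or the type-definable strict order property (Definition 2.1). The latter implies SOPₙ for every $n\ge3$.*

Part (1) answers both questions of [DGK] and extends the theorems of Mutchnik and Chernikov to all positive theories. Part (2) removes thickness from [K, Theorem 1.4]. Parts (3) and (4) remove thickness from the two dichotomies of [DGK] and strengthen both conclusions. We also remove thickness from Kamsma's str₀-tree and array modelling theorems (Theorem 3.3 and Corollary 3.4).

The strict order in (4) is given by a partial type. We do not claim that a single formula suffices in every positive theory. In the first-order case the proof does give a single formula (Remark 7.3).

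The main new arguments are in Sections 3, 5 and 7. Sections 4 and 6 adapt first-order arguments, credited there, which become available once Section 3 is proved.

## 2. Conventions

We follow [DGK]. Formulas are positive existential. We work in a sufficiently saturated and homogeneous existentially closed monster model $\mathfrak M$, and "consistent" means realised in $\mathfrak M$. Compactness holds for small sets of positive formulas.

A *negation* of $\varphi$ is a formula inconsistent with $\varphi$. If $\varphi(a)$ fails, then some negation of $\varphi$ holds of $a$. Consequently, any realisation of $\operatorname{tp}(a/C)$ has the same type as $a$ over $C$.

We write concatenation of sequences by juxtaposition, and $\unlhd$ for the tree order. In the following definitions, $\psi$ is required to be a negation of $\exists x\bigwedge_{i\le k}\varphi(x,y_i)$, with $k=2$ in the last two. The formula $\varphi(x,y)$ has:

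- **$k$-TP** if there are $\psi$ and $(a_\eta)_{\eta\in\omega^{<\omega}}$ such that the instances of $\varphi$ along each branch are consistent, and $\psi(a_{\eta i_1},\dots,a_{\eta i_k})$ holds for $i_1<\dots<i_k$;
- **$k$-TP₂** if there are $\psi$ and $(a_{i,j})_{i,j<\omega}$ such that $\{\varphi(x,a_{i,f(i)}):i<\omega\}$ is consistent for each $f\in\omega^\omega$, and $\psi(a_{i,j_1},\dots,a_{i,j_k})$ holds for $j_1<\dots<j_k$;
- **SOP₁** if there are $\psi$ and $(a_\eta)_{\eta\in2^{<\omega}}$ with consistent branches such that $\psi(a_{\eta1},a_\nu)$ holds whenever $\eta0\unlhd\nu$;
- **SOP₂** if there are $\psi$ and $(a_\eta)_{\eta\in2^{<\omega}}$ with consistent branches such that $\psi(a_\eta,a_\nu)$ holds whenever $\eta,\nu$ are incomparable.

TP₁ is SOP₂ with $\omega^{<\omega}$ in place of $2^{<\omega}$. TP and TP₂ mean $k$-TP and $k$-TP₂ for some $k\geq 2$. For SOP₁ and SOP₂ we always take $\psi$ symmetric, replacing it by $\psi(y,y')\vee\psi(y',y)$.

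Next, $\varphi(x,y)$ has **OP** if there are a negation $\psi$ of $\varphi$ and $(a_i,b_i)_{i<\omega}$ with $\varphi(a_i,b_j)$ for $i<j$ and $\psi(a_i,b_j)$ for $i\ge j$. It has **IP** if there are a negation $\psi$ of $\varphi$ and tuples $(a_i)_{i<\omega}$, $(c_S)_{S\subseteq\omega}$ with $\varphi(a_i,c_S)$ for $i\in S$ and $\psi(a_i,c_S)$ for $i\notin S$. A theory has one of these properties if some formula does.

The theory has **SOP₃** if there are formulas $\varphi_0(x,y),\varphi_1(x,y)$ and tuples $(p_i)_{i<\omega}$ such that:

- $\{\varphi_0(x,p_i):i<k\}\cup\{\varphi_1(x,p_j):j\ge k\}$ is consistent for every $k$;
- a single negation of $\exists x(\varphi_1(x,y)\wedge\varphi_0(x,y'))$ holds of $(p_i,p_j)$ for all $i<j$.

The higher order properties are left undefined in [DGK, Remark 7.4]. We use the following.

**Definition 2.1.** For $n\ge3$, $T$ has **SOPₙ** if there are a positive formula $R(y,y')$ and tuples $(d_i)_{i<\omega}$ such that $R(d_i,d_j)$ holds for all $i<j$, while
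$$R(y_1,y_2)\wedge\dots\wedge R(y_{n-1},y_n)\wedge R(y_n,y_1)$$
is inconsistent.

$T$ has the **type-definable strict order property** if there are a set of formulas $\pi(x,y)$, with $x$ finite and $y$ possibly infinite, and an indiscernible sequence $(d_i)_{i<\omega}$ such that $\pi(\mathfrak M,d_0)\supsetneq\pi(\mathfrak M,d_1)$.

The first is Shelah's definition [S2] with $R$ positive. Proposition 7.2 checks that for $n=3$ it agrees with the definition above.

We will use the map $h:\omega^{<\omega}\to2^{<\omega}$ given by $h(\emptyset)=\emptyset$ and $h(\eta i)=h(\eta)0^i1$. It preserves $\unlhd$ and incomparability.

## 3. Indiscernible trees without thickness

Without thickness, "these tuples have the same type" need not be a type-definable condition. However, "these tuples all have type $p$" is type-definable for each fixed $p$. We therefore choose the types one configuration at a time.

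### 3.1. A gluing lemma

An *index structure* is a first-order structure $I$, possibly empty. The *shape* of a finite tuple from $I$ is its quantifier-free type. Two index structures are *similar* if the same shapes occur in them. An *$I$-family* is a family $a=(a_v)_{v\in I}$ of tuples from $\mathfrak M$, all of a fixed length.

A *scheme over $C$* is a set $\Gamma$ of pairs $(s,\theta)$, where $s$ is a shape and $\theta$ is a formula over $C$. A family $a$ *realises* $\Gamma$ if $\theta(a_{\bar v})$ holds whenever $(s,\theta)\in\Gamma$ and $\bar v$ has shape $s$. Let $\mathrm{EM}(a/C)$ be the largest scheme over $C$ that $a$ realises. By compactness, a scheme realised on $I$ is realised on every structure similar to $I$.

Let $s$ be a shape occurring in $I$. Call $(I,s)$ **homogenisable** if, for every $C$, every scheme over $C$ that is realised on $I$ has a realisation in which all $a_{\bar v}$ with $\bar v$ of shape $s$ have the same type over $C$. This common type can be added to the scheme, so the notion depends only on the similarity class of $I$.

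Write $I\sqcup K$ for the disjoint union, with the two parts named and no structure between them. Write $st$ for the shape of a tuple of shape $s$ in $I$ followed by a tuple of shape $t$ in $K$. We ignore harmless reorderings of tuples.

Call $(I,s)$ **robust** if $(I\sqcup K,st)$ is homogenisable whenever $(K,t)$ is. Taking $K$ empty shows that robust pairs are homogenisable.

**Lemma 3.1.**

1. *If $(I,s)$ and $(I',s')$ are robust, so is $(I\sqcup I',ss')$.*
2. *If exactly one tuple of $I$ has shape $s$, then $(I,s)$ is robust. This includes the empty tuple.*

*Proof.* For (1), apply the definition twice. For (2), let $a$ realise a scheme over $C$ on $I\sqcup K$, and put $C'=C\cup\{a_v:v\in I\}$. Replace $a|_K$ by a realisation of $\mathrm{EM}(a|_K/C')$ in which all tuples of shape $t$ have the same type over $C'$. ∎

Suppose $P$ is an index structure whose universe is a subset of another index structure $J$. The languages may differ. A *$P$-move* is a partial map on $J$ that sends some finite tuple from $P$ to a tuple of the same $P$-shape, and is the identity on $J\setminus P$.

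**Lemma 3.2.** *Let $s$ be a shape in $I$. Suppose that for every infinite cardinal $\mu$ there are a structure $J$ similar to $I$, an ordinal $\gamma$, and robust pairs $(P_\xi,s_\xi)_{\xi<\gamma}$ with $P_\xi\subseteq J$, satisfying the following conditions. Here $D_\xi$ is the set of tuples of $P_\xi$-shape $s_\xi$, all of which are assumed to have $J$-shape $s$.*

- **(a)** *Every $P_\xi$-move preserves $J$-shapes. For each $\zeta<\xi$, it sends members of $D_\zeta$ in its domain to members of $D_\zeta$.*
- **(b)** *For every colouring of $\gamma$ with $\mu$ colours, there are a colour and a substructure $J'\subseteq J$ similar to $I$ such that every tuple of shape $s$ in $J'$ lies in $D_\xi$ for some $\xi$ of that colour.*

*Then $(I,s)$ is robust.*

*Proof.* Let $(K,t)$ be homogenisable, and let $\Gamma$ be a scheme over $C$ realised on $I\sqcup K$. Let $\mu$ be an infinite bound on the number of types over $C$ of the length corresponding to $st$. Take the data given for this $\mu$.

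We choose types $p_\xi$ over $C$ recursively. Let $\Sigma_\xi$ be the set of formulas in the variables $(x_v)_{v\in J\sqcup K}$ saying that $\Gamma$ is realised and that
$$p_\zeta(x_{\bar u},x_{\bar w})\quad\text{holds for all }\zeta<\xi,\ \bar u\in D_\zeta,\text{ and }\bar w\text{ of shape }t\text{ in }K.$$
We keep each $\Sigma_\xi$ consistent. This holds for $\xi=0$ by similarity, and at limits by compactness.

Suppose $a$ realises $\Sigma_\xi$. Put $C'=C\cup\{a_v:v\in J\setminus P_\xi\}$. By robustness there is a family $b$ on $P_\xi\sqcup K$ realising $\mathrm{EM}(a|_{P_\xi\sqcup K}/C')$ in which all tuples of shape $s_\xi t$ have the same type over $C'$. Let $p_\xi$ be the restriction of this type to $C$. Extend $b$ by putting $b_v=a_v$ on $J\setminus P_\xi$.

We check that $b$ realises $\Sigma_\xi$. Write a condition in $\Sigma_\xi$ as $\theta(x_{\bar u},x_{\bar w},x_{\bar v})$, with $\bar u$ in $P_\xi$, $\bar w$ in $K$, and $\bar v$ in $J\setminus P_\xi$. By (a), $\Sigma_\xi$ also contains $\theta(x_{\bar u'},x_{\bar w'},x_{\bar v})$ whenever $\bar u'\bar w'$ has the same shape as $\bar u\bar w$ in $P_\xi\sqcup K$. Thus $\theta(-,-,a_{\bar v})$, paired with this shape, belongs to $\mathrm{EM}(a|_{P_\xi\sqcup K}/C')$. So $b$ satisfies the condition. By the choice of $p_\xi$, it therefore realises $\Sigma_{\xi+1}$.

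Finally, realise $\Sigma_\gamma$, colour $\xi$ by $p_\xi$, and take $J'$ from (b). The restriction to $J'\sqcup K$ realises $\Gamma$, and all its tuples of shape $st$ have the same type over $C$. Since $J'\sqcup K$ is similar to $I\sqcup K$, we are done. ∎

### 3.2. Trees with edges

For an infinite cardinal $\lambda$, let $\mathbb T_\lambda$ consist of the *vertices* $\eta\in\lambda^{<\lambda}$ and the *edges* $(\eta,i)$ for $i<\lambda$. Extend the tree order by inserting each edge between its endpoints:
$$\eta\lhd(\eta,i)\lhd\eta i.$$
An element $u$ lies *in direction $i$ at $\eta$* if $(\eta,i)\unlhd u$.

The structure on $\mathbb T_\lambda$ consists of $\unlhd$, the meet $\wedge$, the lexicographic order, and the source map, given by $\operatorname{src}(\eta,i)=\operatorname{src}(\eta)=\eta$. Here $u<_{\rm lex}v$ if $u\lhd v$, or if $u,v$ are incomparable and $u$ lies in the smaller direction at $u\wedge v$. Edges are included so that the sibling conditions in TP and SOP₁ depend only on shapes.

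Let $\mathbb T^\bullet_\lambda$ be the same structure with the root named. Write $\mathbb T=\mathbb T_\omega$ and $\mathbb T^\bullet=\mathbb T^\bullet_\omega$. For a vertex $\eta$, put $\operatorname{cone}(\eta)=\{u:\eta\unlhd u\}$. This is a copy of $\mathbb T_\lambda$.

Finite sets generate finite substructures. We use two elementary observations.

**(T1)** A nonempty finite substructure $A$ has a least element $r$, which is a vertex. In each direction $i$ at $r$ that it uses, $A$ contains the edge $(r,i)$, or a nonempty finite substructure of $\operatorname{cone}(ri)$, or both. The isomorphism type of $A$ is given by listing these data, up to isomorphism, in increasing order of $i$. The actual values of $i$ are irrelevant. By induction, $A$ embeds in $\mathbb T$ with $r$ sent to the root. Hence all $\mathbb T_\lambda$ are similar, and so are all $\mathbb T^\bullet_\lambda$.

**(T2)** If $\bar u,\bar u'$ lie in $\operatorname{cone}(\eta)$ and have the same shape, and $\bar v$ lies outside this cone, then $\bar u\bar v$ and $\bar u'\bar v$ have the same shape. Indeed, all elements of the cone have the same meet with, and the same order relations to, any given element outside it.

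A family is *indiscernible over $C$* if index tuples of the same shape give tuples of the same type over $C$.

**Theorem 3.3.** *For every $\mathbb T$-family $a$ and every set $C$, there is a $\mathbb T$-family that is indiscernible over $C$ and realises $\mathrm{EM}(a/C)$.*

*Proof.* Let a tuple enumerate an $n$-element substructure of $\mathbb T$ containing the root. Let $s^\bullet$ and $s$ be its shapes in $\mathbb T^\bullet$ and $\mathbb T$. We show by induction on $n$ that $(\mathbb T^\bullet,s^\bullet)$ and $(\mathbb T,s)$ are robust. In both applications of Lemma 3.2, put $\lambda=\mu^+$.

*The rooted case.* If $n=1$, use Lemma 3.1(2). Otherwise take $J=\mathbb T^\bullet_\lambda$ and $\gamma=\lambda$, and put
$$P_\xi=\{(\emptyset,\xi)\}\ \sqcup\ \operatorname{cone}(\langle\xi\rangle)\ \sqcup\ Q_\xi,$$
where $Q_\xi$ consists of the root and everything in directions greater than $\xi$ at the root. Regard the three parts as a one-point structure, a copy of $\mathbb T_\lambda$, and a copy of $\mathbb T^\bullet_\lambda$.

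Let $D_\xi$ be the set of tuples of shape $s^\bullet$ whose least direction at the root is $\xi$. By (T1), this is exactly the set of tuples of one $P_\xi$-shape $s_\xi$. The piece of such a tuple in the second or third part is empty or enumerates a substructure with fewer than $n$ elements. By induction and Lemma 3.1, $(P_\xi,s_\xi)$ is robust.

A $P_\xi$-move preserves $J$-shapes by (T1). It fixes the root and everything in directions less than $\xi$, and keeps the other elements in directions at least $\xi$. So it preserves $D_\zeta$ for $\zeta<\xi$, which proves (a). For (b), choose infinitely many $\xi$ of one colour, and let $J'$ consist of the root and everything in those directions.

*The unrooted case.* Take $J=\mathbb T_\lambda$, and enumerate its vertices as $(\eta_\xi)_{\xi<\gamma}$ in order of nondecreasing length. Let $P_\xi=\operatorname{cone}(\eta_\xi)$, regarded as a copy of $\mathbb T^\bullet_\lambda$, and let $s_\xi=s^\bullet$. This pair is robust by the rooted case. The set $D_\xi$ consists of the tuples of shape $s$ with least element $\eta_\xi$.

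A $P_\xi$-move preserves $J$-shapes by (T2). For $\zeta<\xi$ it fixes $\eta_\zeta$, which lies outside $P_\xi$. This proves (a).

For (b) we use a standard argument, found in [DS]. Colour the vertices with $\mu$ colours. There are a vertex $\nu$ and a colour that occurs above every extension of $\nu$. Otherwise we could build an increasing chain of length $\mu$, excluding one colour at each step, and its union would be a vertex with no colour. We can therefore choose vertices $f(\eta)$ of one colour, for $\eta\in\omega^{<\omega}$, with $f(\eta)i\unlhd f(\eta i)$. Sending the edge $(\eta,i)$ to $(f(\eta),i)$ extends $f$ to an embedding $\mathbb T\to J$. Its image is the required $J'$. This completes the induction.

Now list the countably many shapes of enumerated finite substructures of $\mathbb T$. By (T1) and the above, each is homogenisable. Starting from $\mathrm{EM}(a/C)$, add to the scheme a complete type over $C$ for each shape in turn, keeping the scheme realisable. The union is realisable by compactness. Any realisation is indiscernible, because tuples of the same shape extend to enumerations of finite substructures of the same shape. ∎

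We also apply Theorem 3.3 to families defined only on vertices or only on edges, filling in the other values arbitrarily. For vertices, it is the str₀-modelling theorem of [K] without thickness.

The *array shape* of a tuple from $\omega\times\omega$ records the relative order of its rows, and the relative order of its columns within each row.

**Corollary 3.4.** *For every array $a=(a_{i,j})_{i,j<\omega}$ and set $C$, there is an array that is indiscernible over $C$ and realises $\mathrm{EM}(a/C)$, both with respect to array shapes.*

*Proof.* Put $b_{(\eta,j)}=a_{|\eta|,j}$. Let $b'$ be given by Theorem 3.3, and put $a'_{i,j}=b'_{(0^i,j+1)}$.

The array shape of a tuple of cells $(i,j)$ determines the shape of the corresponding edges $(0^i,j+1)$. Hence $a'$ is indiscernible. Any tuple of edges with that shape has pairwise comparable sources, so the map $(\eta,j)\mapsto(|\eta|,j)$ sends it to a tuple of the original array shape. Hence $a'$ realises $\mathrm{EM}(a/C)$. ∎

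## 4. Antichains and the tree property

We use the absence of SOP₂ through the following lemma.

**Lemma 4.1.** *Suppose $\chi(x;yz)$ does not have SOP₂. Let $c$ and $(d_\rho)_{\rho\in2^{<\omega}}$ be such that the formulas $\chi(x;d_\rho c)$ are consistent along each branch. Suppose all pairs $(d_\rho,d_{\rho'})$ with $\rho<_{\rm lex}\rho'$ incomparable have the same type over $c$. Then $\chi(x;d_{\langle0\rangle}c)\wedge\chi(x;d_{\langle1\rangle}c)$ is consistent.*

*Proof.* Otherwise some negation of $\exists x(\chi(x;yz)\wedge\chi(x;y'z'))$ holds of $(d_{\langle0\rangle}c,d_{\langle1\rangle}c)$. It then holds of every lexicographically ordered incomparable pair. Its symmetrisation witnesses SOP₂. ∎

The next lemma is a version for edges, in positive logic, of an argument of Ahn and Kim [AK, §2], which builds on [DS].

**Lemma 4.2.** *Suppose no conjunction $\bigwedge_{i<n}\varphi(x,y_i)$ has SOP₂. Let $b$ be an indiscernible $\mathbb T$-family such that $\{\varphi(x,b_e):e\in L\}$ is consistent for every finite chain $L$ of edges. If $W\subseteq2^{<\omega}$ is an antichain and $e_w$ is an edge with source $w$ for each $w\in W$, then $\{\varphi(x,b_{e_w}):w\in W\}$ is consistent.*

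*Proof.* Call a finite antichain $W$ *good* if $\{\varphi(x,b_e):e\in\bigcup_{w\in W}L_w\}$ is consistent for every choice of finite chains of edges $L_w\subseteq\operatorname{cone}(w)$. The antichain $\{\emptyset\}$ is good. Every finite antichain in $2^{<\omega}$ is contained in one obtained from $\{\emptyset\}$ by repeatedly replacing an element $w$ by $w0,w1$. By compactness, it suffices to show that this operation preserves goodness.

Let $W$ be good and $w\in W$. Fix chains above the elements of $W\setminus\{w\}$, and let $c$ list their parameters. Let $L_0,L_1$ be finite chains of edges in $\operatorname{cone}(w0)$ and $\operatorname{cone}(w1)$, listed increasingly. By extending them, we may assume both have length $m\ge1$. For $\rho\in2^{<\omega}$ define
$$g(\emptyset)=w,\qquad g(\rho i)=g(\rho)0^mi,\qquad L(\rho)=\big((g(\rho)0^l,0)\big)_{l<m}.$$
Let $\chi(x;b_{L(\rho)}c)$ be the conjunction of the instances of $\varphi$ at all these parameters.

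Along a branch, the $L(\rho)$ form a single chain in $\operatorname{cone}(w)$. Since $W$ is good, $\chi$ is consistent along branches.

If $\rho<_{\rm lex}\rho'$ are incomparable, then $(L(\rho),L(\rho'))$ has the same shape as $(L_0,L_1)$. Each consists of two chains of $m$ edges, in the same lexicographic order, with all sources strictly above the vertex at which the chains separate. By (T2), the corresponding parameter tuples have the same type over $c$. Lemma 4.1 now shows that $\chi(x;b_{L_0}c)\wedge\chi(x;b_{L_1}c)$ is consistent. ∎

**Proposition 4.3.** *If $\varphi$ has $k$-TP, then $\varphi$ has $k$-TP₂ or some conjunction $\bigwedge_{i<n}\varphi(x,y_i)$ has SOP₂.*

*Proof.* Let $(a_\eta)$ and $\psi$ witness $k$-TP, and put $b_{(\eta,i)}=a_{\eta i}$. Finite chains of edges give consistent instances of $\varphi$, and $\psi$ holds on any $k$ lexicographically increasing edges with a common source. Both conditions belong to $\mathrm{EM}(b/\emptyset)$, so by Theorem 3.3 we may assume $b$ is indiscernible.

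If no conjunction has SOP₂, apply Lemma 4.2 to the antichain $\{0^i1:i<\omega\}$. It shows that $(b_{(0^i1,j)})_{i,j<\omega}$ and $\psi$ witness $k$-TP₂. ∎

With Corollary 3.4 available, the usual argument for reducing $k$ applies (compare [KKS, Proposition 5.7] and [K]).

**Proposition 4.4.** *If $\varphi$ has $k$-TP₂, then some conjunction $\bigwedge_{i<m}\varphi(x,y_i)$ has 2-TP₂.*

*Proof.* By Corollary 3.4, take an indiscernible witnessing array $(a_{i,j})$. Let $r$ be maximal such that $\{\varphi(x,a_{i,j}):i<\omega,\ j<r\}$ is consistent. Then $1\le r<k$. By maximality and compactness, $\{\varphi(x,a_{i,j}):i<n,\ j<2r\}$ is inconsistent for some $n$.

Let $B_{i,j}$ be the block of parameters in rows $[ni,n(i+1))$ and columns $[rj,r(j+1))$. Let $\chi(x,B_{i,j})$ be the conjunction of $\varphi$ over this block. Choosing one block for each $i$ selects $r$ entries from each original row, so it gives a consistent set by indiscernibility. For $j<j'$, the pair $(B_{i,j},B_{i,j'})$ has the same type as $(B_{0,0},B_{0,1})$. Hence one negation witnesses the inconsistency of all such pairs. ∎

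## 5. SOP₁ implies SOP₂

By a *$(\varphi,\psi)$-conjunction* we mean a finite conjunction of copies of $\varphi$ and $\psi$ with renamed variables, with any partition into object and parameter variables.

**Theorem 5.1.** *If $\varphi$ has SOP₁ with symmetric witness $\psi$, then some $(\varphi,\psi)$-conjunction has SOP₂.*

Conjunctions $\bigwedge_i\varphi(x,y_i)$ alone do not suffice, even in first-order logic [AK, §6].

Throughout this section, assume for a contradiction that no $(\varphi,\psi)$-conjunction has SOP₂. We first obtain an antichain tree, as Ahn and Kim [AK] did in first-order logic. We then turn it into an SOP₂ tree by substituting finite graphs into one another. The graphs involved are cographs, whose consistency patterns were also studied by Hanson [H].

Graphs are finite, simple and possibly empty, and are considered up to isomorphism. Write $G\sqcup H$ for the disjoint union. Write $G*H$ for the *join*, which adds all edges between $G$ and $H$. If $N$ has a marked vertex $o$, let $N[H]$ be obtained by replacing $o$ by a copy of $H$, every vertex of which is joined to the neighbours of $o$.

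For a graph $H$, define
$$
R^0_H(\bar y,\bar x)=\bigwedge_{uv\in E(H)}\psi(y_u,y_v)\ \wedge\bigwedge_{S\text{ independent in }H}\ \bigwedge_{v\in S}\varphi(x_S,y_v),
$$
and let $R_H(\bar y)=\exists\bar x\,R^0_H(\bar y,\bar x)$. Call $H$ *realisable* if $R_H$ is consistent. Induced subgraphs of realisable graphs are realisable.

**Lemma 5.2.** *For each $n$, the comparability graph of $2^{<n}$ is realisable.*

*Proof.* Let $(a_\eta)$ witness SOP₁, and put $b_{(\eta,i)}=a_{h(\eta i)}$. Finite chains of edges give consistent instances of $\varphi$. Also,
$$
\psi(b_{(\eta,i)},b_e)\quad\text{holds whenever }i<j\text{ and }e\text{ is an edge with }(\eta,j)\unlhd e.\tag{2}
$$
This is because $h(\eta i)=h(\eta)0^i1$, while $h(\eta)0^i0\unlhd h(\eta j)$.

A pair of edges $(e',e)$ is as in (2) exactly when $e'\wedge e=\operatorname{src}(e')$ and $e'<_{\rm lex}e$. So both properties of $b$ belong to $\mathrm{EM}(b/\emptyset)$, and we may assume $b$ is indiscernible.

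Define $q:2^{<\omega}\to2^{<\omega}$ by $q(\emptyset)=\emptyset$ and $q(\rho i)=q(\rho)1i$. Put $d_\rho=b_{(q(\rho),0)}$. If $\rho\lhd\rho'$, then $\psi(d_\rho,d_{\rho'})$ holds by (2). The map $q$ preserves antichains, so by Lemma 4.2 the formulas $\varphi(x,d_\rho)$ are consistent on every antichain. ∎

The next lemma is the key step.

**Lemma 5.3.** *Let $G,X$ be graphs and let $N$ be a graph with a marked vertex $o$. Define*
$$B_0=X,\qquad B_{n+1}=G*(B_n\sqcup B_n).$$
*If $N[B_n]$ is realisable for every $n$, then $N[(G\sqcup G)*X]$ is realisable.*

*Proof.* If $G$ or $X$ is empty, the desired graph is an induced subgraph of $N[B_2]$. So assume both are nonempty. For tuples $y$ indexed by $G$ and $z$ indexed by $X$, put
$$\Psi(y,z)=\bigwedge_{u\in G,\ v\in X}\psi(y_u,z_v).$$
We claim there are a tuple $c$ indexed by $N\setminus\{o\}$ and tuples $(b_\eta,d_\eta)_{\eta\in\omega^{<\omega}}$ such that:

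- **(i)** $R_{N[G\sqcup G]}(c,b_\eta,b_\nu)$ holds whenever $\eta,\nu$ are incomparable;
- **(ii)** $R_{N[X]}(c,d_\nu)\wedge\Psi(b_\eta,d_\nu)$ holds whenever $\eta\unlhd\nu$.

The graph $B_n$ consists of copies $G_\rho$ of $G$ for $\rho\in2^{<n}$ and copies $X_\sigma$ of $X$ for $\sigma\in2^n$. Two distinct copies are completely joined if their indices are comparable, and have no edges between them otherwise. Given finitely many indices $\eta$, choose $n$ greater than the lengths of all the $h(\eta)$, and take a realisation of $N[B_n]$. Let $c$ be its part on $N\setminus\{o\}$, let $b_\eta$ be its part on $G_{h(\eta)}$, and let $d_\eta$ be its part on some $X_\sigma$ with $h(\eta)\unlhd\sigma$. Then (i) and (ii) hold for these indices. The claim follows by compactness.

By Theorem 3.3, we may assume that $(b_\eta,d_\eta)_\eta$ is indiscernible over $c$. Consider the $(\varphi,\psi)$-conjunction
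$$\chi(z\bar x;\,y\,w)=R^0_{N[X]}(w,z,\bar x)\wedge\Psi(y,z).$$
By (ii), the formulas $\chi(z\bar x;b_\eta c)$ are consistent along every finite chain: take $z=d_\nu$, where $\nu$ is the top of the chain. So they are consistent along branches. Lemma 4.1 gives a tuple $d$ with
$$R_{N[X]}(c,d)\wedge\Psi(b_{\langle0\rangle},d)\wedge\Psi(b_{\langle1\rangle},d).$$
By (i), $R_{N[G\sqcup G]}(c,b_{\langle0\rangle},b_{\langle1\rangle})$ also holds.

Every edge of $N[(G\sqcup G)*X]$ lies in $N[G\sqcup G]$, lies in $N[X]$, or joins a copy of $G$ to $X$. Every independent set lies in $N[G\sqcup G]$ or in $N[X]$. Therefore $(c,b_{\langle0\rangle},b_{\langle1\rangle},d)$ realises this graph. ∎

Call a class of graphs *$G$-closed* if it contains the empty graph and is closed under $\sqcup$ and under $X\mapsto G*X$. Call $G$ *admissible* if some $G$-closed class consists entirely of realisable graphs. An admissible graph is realisable, since $G=G*\emptyset$.

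**Lemma 5.4.** *The one-vertex graph is admissible. If $G$ is admissible, so are $G*G$ and $G\sqcup G$.*

*Proof.* The induced subgraphs of the graphs in Lemma 5.2 are closed under disjoint union and under joining with one vertex. This proves the first assertion. Every $G$-closed class is $(G*G)$-closed, which deals with $G*G$.

For $G\sqcup G$, use Zorn's lemma to choose a maximal $G$-closed class $\mathcal C$ of realisable graphs. We show that $\mathcal C$ is $(G\sqcup G)$-closed. Fix $X\in\mathcal C$ and put $Y=(G\sqcup G)*X$.

Consider expressions built from members of $\mathcal C$ and the symbol $Y$, using $\sqcup$ and $G*(-)$. We show that their values are realisable, by induction on the number of occurrences of $Y$. With no occurrences, the value is in $\mathcal C$.

Otherwise, replace one occurrence by a single marked vertex, and call the resulting graph $N$. Putting any graph $Z$ at that occurrence gives the value $N[Z]$. The graphs $B_n$ of Lemma 5.3 belong to $\mathcal C$, so each $N[B_n]$ has an expression with fewer occurrences of $Y$. It is therefore realisable by induction. By Lemma 5.3, $N[Y]$ is realisable.

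The values of these expressions thus form a $G$-closed class of realisable graphs containing $\mathcal C\cup\{Y\}$. By maximality, $Y\in\mathcal C$. ∎

*Proof of Theorem 5.1.* Let $G_0$ be the one-vertex graph, and put
$$G_{n+1}=(G_n*G_n)\sqcup(G_n*G_n).$$
By Lemma 5.4, every $G_n$ is realisable.

Let $H_n$ be the incomparability graph of $2^{\le n}$. Then $H_0=G_0$ and $H_{n+1}=G_0\sqcup(H_n*H_n)$. By induction, $H_n$ is an induced subgraph of $G_n$, so it is realisable. Its edges are the incomparable pairs and its independent sets are the chains. By compactness, $\varphi$ has SOP₂ with witness $\psi$. This contradicts our assumption. ∎

## 6. SOP₂ implies SOP₃

The following case distinction is Chernikov's [C]. We replace his treetop indiscernibles by Theorem 3.3, and his formula $\neg\exists x(\varphi(x,y)\wedge\varphi(x,y'))$ by the positive witness $\psi$.

**Theorem 6.1.** *If $T$ has SOP₂, then $T$ has SOP₃.*

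*Proof.* Let $\varphi,\psi$ witness SOP₂. Using $h$, index the parameters $a_\eta$ by $\omega^{<\omega}$. For each $\nu$, choose $c_\nu$ realising $\{\varphi(x,a_\eta):\eta\unlhd\nu\}$. Thus
$$\varphi(c_\nu,a_\eta)\text{ holds for }\eta\unlhd\nu,\qquad \psi(a_\eta,a_\nu)\text{ holds for incomparable }\eta,\nu.$$
By Theorem 3.3, we may assume $(a_\eta,c_\eta)_\eta$ is indiscernible. For $m\ge1$, put
$$\Delta_m(y)=\{\varphi(c_{0^t1},y):t<m\}\cup\{\psi(y,a_{0^j}):j\ge m\}.$$

*Case 1: every $\Delta_m$ is consistent.* Let $d_m$ realise $\Delta_m$. Put
$$p_i=(a_{0^{i+1}},d_{i+1}),\qquad\varphi_0(x;y,y')=\varphi(x,y),\qquad\varphi_1(x;y,y')=\varphi(x,y').$$
The tuple $c_{0^k1}$ satisfies $\varphi_0(x,p_i)$ for $i<k$ and $\varphi_1(x,p_j)$ for $j\ge k$. For $i<j$ we have $\psi(d_{i+1},a_{0^{j+1}})$. This uniformly witnesses the inconsistency of $\varphi_1(x,p_i)\wedge\varphi_0(x,p_j)$, so $T$ has SOP₃.

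*Case 2: some $\Delta_m$ is inconsistent.* By compactness, for some $n\geq1$ the formula
$$
\bigwedge_{t<m}\varphi(c_{0^t1},y)\wedge\bigwedge_{l<n}\psi(y,a_{0^{m+l}})\tag{3}
$$
is inconsistent. Take $y$ as the object variable, and put
$$\varphi_0(y;\bar x\bar u)=\bigwedge_{l<n}\psi(y,u_l),\qquad\varphi_1(y;\bar x\bar u)=\bigwedge_{t<m}\varphi(x_t,y),$$
$$p_i=\big((c_{0^{mi+t}1})_{t<m},\ (a_{0^{mi}10^l})_{l<n}\big).$$
The tuple $a_{0^{mk}}$ satisfies $\varphi_0(y,p_i)$ for $i<k$, because $0^{mk}$ and $0^{mi}10^l$ are incomparable. It satisfies $\varphi_1(y,p_j)$ for $j\ge k$, because $0^{mk}\unlhd0^{mj+t}1$.

For $i<j$, the index tuples
$$\big((0^{mi+t}1)_{t<m},(0^{mj}10^l)_{l<n}\big)\quad\text{and}\quad\big((0^t1)_{t<m},(0^{m+l})_{l<n}\big)$$
have the same shape. Each consists of $m$ vertices branching successively to the right of a spine, and a chain of $n$ vertices in the left direction at the last branching point. By indiscernibility, a negation witnessing the inconsistency of (3) also witnesses that of $\varphi_1(y,p_i)\wedge\varphi_0(y,p_j)$ for all $i<j$. So $T$ has SOP₃. ∎

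## 7. Unstable theories without IP

Shelah's first-order proof [S1, II.4.7] exchanges adjacent occurrences of $\varphi$ and $\neg\varphi$. In positive logic, the negation witnessing a failure of $\varphi$ may change at each exchange. We handle this by passing an infinite block of instances of $\varphi$ at once, and iterating $|T|^+$ times. Here $|T|$ is the number of formulas.

**Theorem 7.1.** *If $T$ has OP but not IP, then $T$ has the type-definable strict order property.*

*Proof.* Let $\varphi(x,y)$ and its negation $\psi$ witness OP. Reverse finite segments of the witnessing sequence, and apply compactness and the extraction of indiscernible sequences [BY, Lemma 1.2]. This gives an indiscernible sequence $(b_i)$ such that
$$\bigwedge_{i<m}\varphi(x,b_i)\wedge\bigwedge_{m\le i<2m}\psi(x,b_i)$$
is consistent for every $m$. By compactness we may reindex the sequence by any linear order, keeping the types of its increasing tuples.

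A *word* is a linearly ordered sequence of formulas $\chi_i(x,y)$. Call it *consistent* if $\{\chi_i(x,b_i)\}_i$ is consistent on such a reindexed sequence. A word is consistent exactly when all its finite subwords are. In particular, $\varphi^\omega\psi^\omega$ is consistent.

Try to choose negations $\psi_\alpha$ of $\varphi$, for $\alpha<|T|^+$, so that every word $u_\alpha\varphi^\omega\psi^\omega$ is consistent. Here $u_\alpha$ is the concatenation of the two-letter words $\varphi\psi_\beta$ for $\beta<\alpha$. The requirement holds at $0$ and is automatic at limits.

If the construction never stops, some negation $\psi'$ is chosen infinitely often. Then $(\varphi\psi')^n$ is consistent for every $n$. Every finite word in $\varphi,\psi'$ is a subword of one of these, so every word in $\varphi,\psi'$ is consistent. Thus $\varphi$, with its variables exchanged, has IP, a contradiction.

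The construction therefore stops at a word $u$ such that:

- **(i)** $u\varphi^\omega\psi^\omega$ is consistent;
- **(ii)** $u\varphi\psi'\varphi^\omega\psi^\omega$ is inconsistent for every negation $\psi'$ of $\varphi$.

Index the sequence by $U+(\omega\times\omega)+V$, where $U$ has the order type of $u\varphi$, the middle part is ordered lexicographically, and $V$ has order type $\omega$. Put
$$d_i=\big(b_U,\ (b_{i,k})_{k<\omega},\ b_V\big).$$
The sequence $(d_i)_{i<\omega}$ is indiscernible. Let $\pi(x,d_i)$ say that $x$ satisfies the word $u\varphi$ on $b_U$, satisfies $\varphi$ on every $b_{i,k}$, and satisfies $\psi$ on every term of $b_V$.

Suppose $a$ realises $\pi(x,d_1)$. If $\varphi(a,b_{0,k})$ failed for some $k$, then $\psi'(a,b_{0,k})$ would hold for some negation $\psi'$ of $\varphi$. This contradicts (ii). Hence $\pi(\mathfrak M,d_1)\subseteq\pi(\mathfrak M,d_0)$.

On the other hand, $\pi(x,d_0)\cup\{\psi(x,b_{1,0})\}$ corresponds to the word $u\varphi\varphi^\omega\psi\psi^\omega=u\varphi^\omega\psi^\omega$. It is consistent by (i), so the inclusion is strict. ∎

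**Proposition 7.2.** *The type-definable strict order property implies SOPₙ for all $n\ge3$. For $n=3$, Definition 2.1 agrees with the definition of SOP₃ from [DGK].*

*Proof.* Let $\pi$ and $(d_i)$ be as in Definition 2.1, and put $p=\operatorname{tp}(d_0,d_1)$. By homogeneity, every realisation $(d,d')$ of $p$ satisfies $\pi(\mathfrak M,d)\supsetneq\pi(\mathfrak M,d')$. Hence $p(y_1,y_2)\cup\dots\cup p(y_n,y_1)$ is inconsistent. By compactness, some $R\in p$ has no $n$-cycle. By indiscernibility, $R(d_i,d_j)$ holds for $i<j$. Restricting to the finitely many coordinates that occur in $R$ gives SOPₙ.

The second assertion is the usual first-order translation (see [S2], [C]), which uses only positive formulas. Suppose $R$ has no 3-cycle and $R(d_i,d_j)$ holds for $i<j$. Put
$$\varphi_0(x,y)=R(y,x),\qquad\varphi_1(x,y)=R(x,y),\qquad p_i=d_{2i+1}.$$
Then $d_{2k}$ realises the $k$th consistency condition, and $R$ itself is the required negation.

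Conversely, let $\varphi_0,\varphi_1,(p_i)$ and the negation $\theta$ witness SOP₃ as in [DGK]. Let $c_k$ realise the $k$th consistency condition. The formula
$$R(xy,x'y')=\theta(y,y')\wedge\varphi_0(x',y)\wedge\varphi_1(x,y')$$
holds of $(c_ip_i,c_jp_j)$ for $i<j$. A 3-cycle would give $\theta(y_1,y_2)\wedge\varphi_1(x_3,y_1)\wedge\varphi_0(x_3,y_2)$, which is inconsistent. ∎

**Remark 7.3.** In a first-order theory, apply (ii) in the proof of Theorem 7.1 with $\psi'=\neg\varphi$. Some finite subword $u_0\varphi(\neg\varphi)\varphi^m\psi^m$, with $m\ge1$, is already inconsistent. The rest of the proof then works with $U$, $V$ and the blocks finite, so $\pi$ is a formula. This recovers Shelah's theorem with the usual strict order property.

## 8. Proof of the Main Theorem

**Part (1).** Theorems 5.1 and 6.1 give SOP₁ ⇒ SOP₂ ⇒ SOP₃. The remaining implications are in display (1).

**Part (2).** This is Proposition 4.4.

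**Part (3).** If $T$ has TP, then it has SOP₂ or TP₂ by Proposition 4.3. By parts (1) and (2), it has SOP₃ or 2-TP₂. The converse is in display (1).

**Part (4).** The forward implication is Theorem 7.1. By Proposition 7.2, the type-definable strict order property implies SOPₙ for all $n\geq 3$, and in particular SOP₃. Both SOP₃ and IP imply OP by display (1). ∎

## References

- **[AK]** J. Ahn and J. Kim, *SOP₁, SOP₂, and antichain tree property*, Ann. Pure Appl. Logic 175 (2024), 103402.
- **[BY]** I. Ben-Yaacov, *Simplicity in compact abstract theories*, J. Math. Log. 3 (2003), 163–191.
- **[C]** A. Chernikov, *SOP₂ = SOP₃*, arXiv:2608.13291.
- **[DGK]** A. Dmitrieva, F. Gallinaro and M. Kamsma, *Dividing lines between positive theories*, J. Symb. Log., doi:10.1017/jsl.2023.89; arXiv:2304.07557.
- **[DS]** M. Džamonja and S. Shelah, *On $\lhd^*$-maximality*, Ann. Pure Appl. Logic 125 (2004), 119–158.
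- **[H]** J. E. Hanson, *A combinatorial characterization of Kim's lemma for pairs of bi-invariant types*, arXiv:2507.21366.
- **[K]** M. Kamsma, *Positive indiscernibles*, arXiv:2305.14127.
- **[KKS]** B. Kim, H.-J. Kim and L. Scow, *Tree indiscernibilities, revisited*, Arch. Math. Logic 53 (2014), 211–232.
- **[M]** S. Mutchnik, *On NSOP₂ theories*, arXiv:2206.08512.
- **[S1]** S. Shelah, *Classification Theory and the Number of Nonisomorphic Models*, 2nd ed., North-Holland, 1990.
- **[S2]** S. Shelah, *Toward classifying unstable theories*, Ann. Pure Appl. Logic 80 (1996), 229–255.
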